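\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\Det}{\mathrm{Det}\,}
\newcommand{\cO}{{\cal O}}
\newcommand{\runin}[1]{\smallskip\noindent{\it #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An exact graph criterion for full observability of nonlinear dynamical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonlinear network with $d$ variables is fully observable when $d$ coordinates, chosen among the measured variables and their time derivatives, have a Jacobian determinant that vanishes nowhere. Letellier, Sendi\~na-Nadal and Aguirre proposed selecting the sensors by deleting the nonlinear links and measuring one node in each root component of the remaining graph. We replace this conjectural rule with a necessary and sufficient condition. Given the linear couplings and the positions of the nonlinear ones, either the coordinates form a global diffeomorphism with constant determinant whatever the nonlinearities, or they are singular for an open set of polynomial nonlinearities. A polynomial-time elimination decides which. For generic linear weights and arbitrary self-dynamics, the first case occurs exactly when the graph, unrolled over derivative orders, joins the state to the coordinates by disjoint paths and no such system of paths uses a nonlinear edge. The root components give only a lower bound on the number of sensors. In random networks with $\lambda$ nonlinear links per node, the fraction of variables that can be left unmeasured is of order $\ln\lambda/\lambda$, and in general finding the minimum is NP-hard.
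\end{abstract}

\maketitle

Usually only some variables of a large dynamical network can be recorded, and the others must be computed from them. Observability asks whether this is possible, and from which variables. For a nonlinear network it matters whether the answer holds at every state, because a reconstruction that works almost everywhere may break down on a singular manifold that the trajectory keeps crossing.

Kalman's rank test \cite{Kal60} was carried over to nonlinear systems by Hermann and Krener \cite{Her77}, and turned into a graph condition for generic linear systems by Lin \cite{Lin74}. For nonlinear networks, Liu {\it et al.} \cite{Liu13} placed one sensor in each root strongly connected component (SCC) of the interaction graph. Angulo {\it et al.} \cite{Ang20} proved this rule exact for local observability of a generic system at almost every state, which leaves the singular states out of account. Symbolic observability coefficients \cite{Bia15,Let18a} were designed to estimate these singularities from the type of each Jacobian entry.

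Letellier, Sendi\~na-Nadal and Aguirre \cite{Let18} brought the distinction between linear and nonlinear couplings into the graph. They removed the nonlinear links and conjectured that one sensor per root SCC of this {\it pruned fluence graph} is a minimal choice giving good observability in $d$ dimensions. They tested four models, and noted that the largest needs one more sensor than predicted to be fully observable. Pruned graphs, observability paths and symbolic coefficients remain the working tools \cite{Let21,Sen22,Sen26,Kan26}. To our knowledge, no exact condition has been given.

Neighboring problems are better understood. With one output, observability for all inputs leads to a triangular form \cite{Gau81}, and a recent flatness result for consensus networks uses a similar path structure \cite{Zel26}. Linear networks with arbitrary nonzero weights, constant or time-varying, are governed by forcing rules \cite{May79,Rei14,Jia21}. There are also graph conditions for generic linear systems under constant perturbations \cite{Zha21} and for bilinear systems \cite{Bou08}. These works do not decide whether a prescribed list of $d$ derivative coordinates, taken from several sensors of a nonlinear network, is regular everywhere.

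We answer this question for all systems that share the same linear couplings and the same positions of nonlinear couplings, which is the information used in \cite{Let18,Bia15}. We then show that the pruned-graph rule is necessary, explain where it fails on the benchmarks of \cite{Let18}, and determine how far it is from sufficient in large networks.

Any smooth system on $\mathbb{R}^d$ can be written as
\begin{equation}\label{sys}
\dot x_i=f_i(x)=\sum_j a_{ij}x_j+g_i(x_j:j\in N_i),
\end{equation}
where $N_i$ collects the indices $j$ for which $\partial f_i/\partial x_j$ is not constant, and $a_{ij}=0$ for $j\in N_i$. The fluence graph has a {\it linear link} $j\to i$ if $a_{ij}\ne0$ and a {\it nonlinear link} if $j\in N_i$. Loops $i\to i$ are kept. The pruned graph is the graph of $\dot x=Ax$, with $A=(a_{ij})$, and a root SCC is one with no outgoing link.

A reconstruction is specified by integers $\nu_i\ge0$ with $\sum_i\nu_i=d$. Its coordinates are
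\begin{equation}
\Phi(x)=\big(x_i^{(k)}\big)_{0\le k<\nu_i},\qquad x_i^{(k)}={\cal L}_f^k x_i ,
\end{equation}
and its observability matrix is $\cO=\partial\Phi/\partial x$ \cite{Let05}. The sensors are the variables with $\nu_i>0$, and we put $K=\max_i\nu_i$. We call the reconstruction {\it guaranteed} if $\Det\cO$ vanishes nowhere for every choice of the smooth functions $g_i$. The least number of sensors of a guaranteed reconstruction is denoted by $m^*$.

Differentiating Eq.~(\ref{sys}) gives, for $0\le k\le K-2$, the equations
\begin{equation}\label{E}
E_{ik}:\qquad x_i^{(k+1)}=\sum_j a_{ij}x_j^{(k)}+g_i^{(k)} ,
\end{equation}
where $g_i^{(k)}$ depends on the $x_j^{(l)}$ with $j\in N_i$ and $l\le k$. The following {\it elimination} solves them without ever inverting a nonlinear term.

Declare $x_j^{(k)}$ known for $k<\mu_j$, starting from $\mu=\nu$. Let $\rho_i=\min_{j\in N_i}\mu_j$, with $\rho_i=K$ if $N_i$ is empty. Call $E_{ik}$ {\it usable} if $k<\rho_i$, that is, if its nonlinear term contains only known quantities. Let $W_\mu$ be the space of arrays $(v_{j,k})_{0\le k<K}$ that vanish for $k<\mu_j$ and satisfy $v_{i,k+1}=\sum_ja_{ij}v_{j,k}$ for every usable $E_{ik}$. If $\mu_j<K$ and $v_{j,\mu_j}=0$ throughout $W_\mu$, increase $\mu_j$ by one. Repeat as long as possible, in any order. There are at most $dK$ steps, each requiring only linear algebra. The elimination {\it succeeds} if it ends with $\mu_j\ge1$ for all $j$.

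\begin{theorem}
Fix $A$, the sets $N_i$ and $\nu$.

(i) If the elimination succeeds, then for every $g$ the map $\Phi$ is a diffeomorphism of $\mathbb{R}^d$, and $\Det\cO$ is a nonzero constant, equal to its value for the pruned system $\dot x=Ax$.

(ii) If it fails, let $D\ge2K-1$. Among the polynomial $g$ of degree at most $D$, those for which $\Det\cO$ vanishes at some real state contain a nonempty open set. Those for which it is a nonzero constant have measure zero.
\end{theorem}

Thus a reconstruction is guaranteed exactly when the elimination succeeds. The same test decides whether almost every polynomial system of degree $D$ has a constant nonzero determinant.

To obtain a criterion that involves no numbers, we unroll the fluence graph, in the manner of the dynamic graphs of linear system theory \cite{Mur90}. The graph $\Gamma$ has a vertex $(i,k)$ for each $x_i^{(k)}$ with $0\le k<K$. A linear link $j\to i$ gives {\it linear edges} $(j,k)\to(i,k+1)$. A nonlinear link gives {\it nonlinear edges} $(j,l)\to(i,k+1)$ for all $l\le k$. A {\it linking} is a set of $d$ vertex-disjoint paths from the vertices $(j,0)$ to the $d$ measured vertices, those $(i,k)$ with $k<\nu_i$. A path may consist of one vertex.

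\begin{theorem}
Suppose that the self-dynamics of the unmeasured variables is arbitrary, that is, $i\in N_i$ whenever $\nu_i=0$. For almost all weights of the linear links, the reconstruction is guaranteed if and only if $\Gamma$ has a linking and no linking contains a nonlinear edge.
\end{theorem}

The hypothesis suits a graph drawn without loops, as in \cite{Let18}, since such a graph says nothing about self-dynamics. For any weights and any loops, we shall also see that $\Det\cO$ equals the pruned determinant whenever no linking contains a nonlinear edge.

\runin{The R\"ossler system.} For $\dot x=-y-z$, $\dot y=x+ay$, $\dot z=b+z(x-c)$, the pruned-graph rule allows $x$ or $y$ as the sensor. With $(y,\dot y,\ddot y)$ the only linking is
\[
(y,0),\quad (x,0)\to(y,1),\quad (z,0)\to(x,1)\to(y,2),
\]
and it is linear. With $(x,\dot x,\ddot x)$ there are two linkings, and one contains the nonlinear edge $(z,0)\to(z,1)$. They produce the two terms of the known determinant $(x-c)-a$. The nonlinear links therefore cannot simply be deleted: one must check that they offer no alternative route.

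\runin{Proof of Theorem 1.} Along the trajectory starting at $x$, write the Jacobian matrix as $A+\Delta(t)$, with $\Delta$ supported on the nonlinear links. A perturbation obeys $\dot v=(A+\Delta)v$, so its derivatives $v_{j,k}=v_j^{(k)}(0)$ satisfy
\begin{equation}\label{var}
v_{i,k+1}=\sum_ja_{ij}v_{j,k}+\sum_{j\in N_i}\sum_{l\le k}\binom kl\Delta_{ij}^{(k-l)}(0)\,v_{j,l}
\end{equation}
for $k\le K-2$. The vector $\cO v(0)$ lists the measured $v_{i,k}$. Append to Eqs.~(\ref{var}) the $d$ rows that read off these entries. Eliminating the entries with $k\ge1$ from the resulting square system leaves $\cO$. Eliminating the measured entries instead leaves the matrix $M$ of Eqs.~(\ref{var}) in the $d(K-1)$ unmeasured ones. Hence
\begin{equation}\label{P}
\Det\cO=\pm\Det M=P(\Delta),
\end{equation}
where $P$ is a polynomial in the numbers $\Delta^{(n)}_{ij}(0)$, $n\le K-2$. These numbers depend only on the derivatives of $f$ at $x$ up to order $K-1$, and they can be prescribed freely.

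\begin{lemma}
Let $\Delta(t)$ be analytic near $t=0$ and supported on the nonlinear links, and let $p,b\in\mathbb{R}^d$ be such that $Ap+b$ has no zero entry. There are polynomials $\gamma_{ij}$ of degree at most $K-1$, with $\gamma_{ij}(p_j)=0$, such that for $g_i=b_i+\sum_{j\in N_i}\gamma_{ij}(x_j)$ the Jacobian matrix along the trajectory from $p$ is $A+\Delta(t)+O(t^{K-1})$.
\end{lemma}

Indeed, solve $\dot u=(A+\Delta)u$ with $u(0)=Ap+b$, and put $\xi(t)=p+\int_0^tu$. Each $\xi_j$ is invertible near $t=0$, so the conditions $\gamma_{ij}'(\xi_j(t))=\Delta_{ij}(t)$ and $\gamma_{ij}(p_j)=0$ define $\gamma_{ij}$ locally. Then $f(\xi(t))$ and $u(t)$ agree at $t=0$ and have the same derivative. So $\xi$ is a trajectory, with Jacobian matrix $A+\Delta$. Replacing each $\gamma_{ij}$ by its Taylor polynomial proves the lemma.

Suppose that the elimination succeeds. At each step, $v_{j,\mu_j}$ is a linear combination of the constraints that define $W_\mu$. The same combination of Eqs.~(\ref{E}) expresses $x_j^{(\mu_j)}$ through known derivatives and through terms $g_i^{(k)}$ that depend only on known derivatives. Composing these formulas gives a smooth map $\Psi$ on $\mathbb{R}^d$ with $\Psi\circ\Phi={\rm id}$. Thus $\Phi$ is an injective local diffeomorphism. Its image is open, and it is also closed because it equals $\{X:\Phi(\Psi(X))=X\}$. So $\Phi$ is onto.

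If $g$ is a polynomial of degree at most $K-1$, then $\Phi$ and $\Psi$ are polynomial in their arguments and in the coefficients of $g$. The identity $\Det\Psi'(\Phi(x))\,\Det\cO=1$ forces $\Det\cO$ to be independent of both $x$ and these coefficients, so it can be evaluated at $g=0$. A smooth $g$ can be replaced by its Taylor polynomial at $x$ without changing $\cO(x)$. This proves (i).

Suppose now that the elimination stops with some $\mu_j=0$. A vector space is not a finite union of proper subspaces, so some array in $W_\mu$ has $v_{j,\mu_j}\ne0$ for all $j$ with $\mu_j<K$. Put
\[
v_j(t)=\sum_{k<K}v_{j,k}\frac{t^k}{k!},\qquad w_i=\dot v_i-\sum_ja_{ij}v_j .
\]
Then $w_i$ vanishes at $t=0$ to order at least $\min(\rho_i,K-1)$. For each $i$ with $\rho_i\le K-2$, choose $j\in N_i$ with $\mu_j=\rho_i$ and set $\Delta_{ij}=w_i/v_j$, which is analytic at $0$. Set all other entries of $\Delta$ to zero. The array solves Eqs.~(\ref{var}), is nonzero, and has no nonzero measured entry. Hence $P$ has a real zero.

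If $P\equiv0$, statement (ii) is clear. Otherwise $P$ is not constant. Let $Q$ be the product of its distinct irreducible real factors. We claim that $Q$ takes both signs.

Choose a link $j\to i$ on which $P$ depends, and a generic $\Delta$. Then $P(\Delta)\neq0$, and $P$ varies when $\Delta_{ij}$ alone is varied. Moreover, since $Q$ is squarefree, it has only simple roots on each coordinate line through $\Delta$. For $0\le k,l\le K-2$, let $T_{lk}$ be the entry $v_{j,l}$ of $M^{-1}e_{ik}$, where $e_{ik}$ is a unit source in equation $(i,k)$; put $T_{lk}=0$ if $(j,l)$ is measured. Adding $\delta(t)$ to $\Delta_{ij}$ multiplies $P$ by $\Det(I-ST)$, where $S_{kl}=\binom kl\delta^{(k-l)}(0)$ is lower triangular. If $T$ were strictly lower triangular, this factor would always be $1$. Therefore
\[
n=\max\{k-l:T_{lk}\ne0\}\ge0 .
\]
For $\delta=\epsilon t^n/n!$ the matrix $ST$ is lower triangular, and the factor is
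\[
\prod_{k\ge n}\Big[1-\epsilon\binom kn T_{k-n,k}\Big].
\]
It has a real root $\epsilon$. This is a simple root of $Q$ on a coordinate line, which proves the claim.

Take $\Delta^+$ and $\Delta^-$ at which $Q$ has opposite signs. Let ${\bf 1}=(1,\dots,1)$, and choose $b$ so that $b$ and $A{\bf 1}+b$ have no zero entry. Lemma 1 realizes $\Delta^+$ at $p=0$ and $\Delta^-$ at $p={\bf 1}$. Hermite interpolation merges the two versions of each $\gamma_{ij}$ into one polynomial of degree at most $2K-1$. For this $g$ and all nearby ones, $Q$ has opposite signs at the states $0$ and ${\bf 1}$. So $\Det\cO$ vanishes somewhere between them.

Finally, $\Det\cO$ is polynomial in $x$ and in the coefficients of $g$. If it is independent of $x$ on a set of coefficients of positive measure, it is so for all coefficients. It is then zero on the open set just found, and hence identically zero. This completes the proof of (ii). \hfill$\square$

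\runin{Proof of Theorem 2.} Consider the bipartite incidence graph between the equations $E_{ik}$ and the unmeasured vertices of $\Gamma$. Equation $E_{ik}$ contains $(i,k+1)$, linearly, and it contains each predecessor of $(i,k+1)$, linearly or not according to the type of the edge.

Given a linking, match $E_{ik}$ to the vertex preceding $(i,k+1)$ on its path, or to $(i,k+1)$ itself if that vertex lies on no path. This is a bijection from linkings to perfect matchings, and nonlinear edges correspond to nonlinear incidences. The terms of $\Det M$ are indexed by these matchings. So $\Det\cO\equiv0$ if there is no linking, and $\Det\cO$ is the pruned determinant if all linkings are linear.

Assume from now on that a perfect matching exists. The difficulty is that each weight $a_{ij}$ occurs in $M$ once per derivative order, so terms could cancel, as they do for linear systems \cite{Mur90}. We show that the elimination only ever needs blocks in which no weight is repeated.

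For a given $\mu$, put
\[
\kappa_i=\min\big(\mu_i-1,\ \min\{\mu_j:a_{ij}\ne0\}\big).
\]
If variable $i$ has a usable equation, then $\mu_i\ge1$, for otherwise $i\in N_i$ would give $\rho_i=0$. Hence $\kappa_i\ge0$. This is the only use of the hypothesis on loops. The usable equations that contain an unknown are therefore of the form $E_{i,\kappa_i+r}$, with $r$ running from $0$ to some maximum that depends on $i$. We assign {\it level} $r$ to such an equation and to the unknown $(j,\mu_j+r)$.

An equation of level $r$ contains no unknown of higher level. Its coefficients on the unknowns of level $r$ do not depend on $r$. They are $a_{ij}$ for those $j$ with $\mu_j=\kappa_i$, and $-1$ for $j=i$ if $\mu_i=\kappa_i+1$. Let $H_\mu$ be the matrix of these coefficients. Each weight occurs in it at most once, and each row has at most one constant entry. Distinct matchings of a square submatrix thus give distinct monomials. Outside one set of weights of measure zero, every square submatrix of every $H_\mu$ that has a perfect matching is nonsingular.

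We run the elimination by blocks. Whenever a nonempty set of level-0 equations contains exactly as many unknowns as equations, we solve it for these unknowns. By induction, every perfect matching pairs each solved block with its own unknowns, through linear incidences. In particular each block is nonsingular, so the step is legitimate. The remaining equations are matched to the remaining unknowns, so any $s$ of them contain at least $s$ unknowns.

If this process reaches $\mu_j=K$ for all $j$, the elimination has succeeded and every linking is linear.

Otherwise it stalls at some $\mu$ with $k=\min_j\mu_j<K$, and
\begin{equation}\label{surplus}
\begin{array}{c}
\text{any $s\ge1$ equations of level 0}\\
\text{contain at least $s+1$ unknowns.}
\end{array}
\end{equation}
We must have $k=0$. Indeed, if $\mu_i=k\ge1$, then $E_{i,k-1}$ is usable and contains the single unknown $(i,k)$.

By (\ref{surplus}) and Hall's theorem, $H_\mu$ has full row rank even after any one column is deleted. So each level-0 unknown is nonzero in some kernel vector of $H_\mu$. Such a vector extends to an element of $W_\mu$ one level at a time, because the equations of each level act on the unknowns of that level through a subset of the independent rows of $H_\mu$. No $\mu_j$ can be increased, and the elimination fails.

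It remains to find a nonlinear linking in this case. Suppose that there is none. Fix a perfect matching, and draw an arrow $E\to E'$ between remaining equations when $E$ contains the unknown matched to $E'$. Let $C$ be a root SCC of this digraph. Its equations contain exactly $|C|$ unknowns. Each incidence between $C$ and an unknown lies in the matching or on an alternating cycle. It therefore belongs to some perfect matching, and is linear. Thus all equations of $C$ are usable.

Let $C'\subseteq C$ consist of those of highest level. By (\ref{surplus}), they contain at least $|C'|+1$ unknowns of that level, none of which occurs in $C\setminus C'$. This leaves fewer than $|C\setminus C'|$ unknowns for $C\setminus C'$, which is impossible. \hfill$\square$

\smallskip
The criterion can be tested without listing the linkings, by the Dulmage--Mendelsohn decomposition \cite{Dul58}. Find one perfect matching and form the digraph used above, now on all the equations. The criterion holds exactly when no nonlinear incidence lies in the matching or gives an arrow inside an SCC.

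\runin{Blind sets.} Theorem 1 proves the necessary half of the pruned-graph rule. An unmeasured root SCC spans an invariant subspace of $A$ that the sensors never see, so the pruned determinant is zero. Hence $m^*$ is at least the number of root SCCs.

There are further obstructions, analogous to the forts of zero forcing \cite{Bri19}. For a nonempty set $F$ of variables, let ${\cal R}(F)$ be the set of indices $i$ that receive no nonlinear link from $F$. Call $F$ {\it blind} if there is an analytic $v(t)$, with $v_j\equiv0$ for $j\notin F$ and $v_j(0)\ne0$ for $j\in F$, such that
\begin{equation}\label{blind}
\dot v_i=\sum_ja_{ij}v_j\qquad\text{for all } i\in{\cal R}(F).
\end{equation}

\begin{lemma}
If a blind set contains no sensor, then $\cO$ has rank less than $d$ at some state for some $g$. This holds for any finite number of derivatives, even when $\sum_i\nu_i>d$.
\end{lemma}

For each $i\notin{\cal R}(F)$, pick $j\in N_i\cap F$ and set $\Delta_{ij}=(\dot v_i-\sum_la_{il}v_l)/v_j$. Then $\dot v=(A+\Delta)v$, and $v$ vanishes on the sensors. Lemma 1, which holds for any $K$, gives the required $g$.

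We now return to the models of \cite{Let18}, with the same numbering of variables. Only first derivatives are needed, so a linking is a matching of the unmeasured variables to the differentiated ones. For rational models, the formula for $\Psi$ and the constant determinant remain valid on any product of intervals where $g$ is smooth.

\runin{The 5D circadian model.} Apart from loops, the linear links of Goldbeter's model \cite{Gol95} are $1\to2$, $4\to5$ and $5\to4$. The root SCCs are $\{2\}$, $\{3\}$ and $\{4,5\}$. The variable $x_1$ enters only $\dot x_1$ and $\dot x_2$, and neither $x_4$ nor $x_5$ enters $\dot x_2$. Measuring $x_2$, $x_3$ and either $x_4$ or $x_5$, and differentiating the first and the last, gives a single linking, which is linear. So $m^*=3$.

\runin{The 9D convection model.} The equations are \cite{Rei98}
\begin{align*}
\dot x_1&=-\sigma b_1x_1-\sigma b_2x_7-x_2x_4+b_4x_4^2+b_3x_3x_5,\\
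\dot x_2&=-\sigma x_2-\sigma x_9/2+x_1x_4-x_2x_5+x_4x_5,\\
\dot x_3&=-\sigma b_1x_3+\sigma b_2x_8+x_2x_4-b_4x_2^2-b_3x_1x_5,\\
\dot x_4&=-\sigma x_4+\sigma x_9/2-x_2x_3-x_2x_5+x_4x_5,\\
\dot x_5&=-\sigma b_5x_5+(x_2^2-x_4^2)/2,\\
\dot x_6&=-b_6x_6+(x_2-x_4)x_9,\\
\dot x_7&=-b_1x_7-Rx_1+2x_5x_8-x_4x_9,\\
\dot x_8&=-b_1x_8+Rx_3-2x_5x_7+x_2x_9,\\
\dot x_9&=-x_9+(x_4-x_2)(R+2x_6)+x_4x_7-x_2x_8 .
\end{align*}
The rule allows four sensor sets: $x_2,x_4,x_5,x_6$, together with one of $x_1,x_7$ and one of $x_3,x_8$. The set $\{x_1,\dots,x_6\}$ has the single linear linking $7\to1$, $8\to3$, $9\to2$, so $m^*=6$.

The other three leave $\{3,7\}$, $\{1,8\}$ or $\{1,3,9\}$ unmeasured. For each of these sets $F$, the only linear links from $F$ into ${\cal R}(F)$ are loops. Hence $v_j=e^{a_{jj}t}$ solves Eq.~(\ref{blind}), and $F$ is blind. Only one of the four selections is guaranteed. The failure can be seen in the model itself: measuring $x_1$ and $x_8$ and adding $\dot x_1,\dot x_2,\dot x_8$ gives $\Det\cO=\pm\frac\sigma2(\sigma b_2R-2b_3x_5^2)$.

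\runin{The 13D replication model.} In the fission yeast model \cite{Nov97} as used in \cite{Let18}, the linear links other than loops are
\[
4,8\to1,\qquad 4,9,10\to2,\qquad 9\to3,\qquad 1,10\to8 .
\]
The variables $x_4$ and $x_{10}$ enter all equations linearly, whereas $x_1$ and $x_8$ enter $\dot x_2$ and their own equations nonlinearly. There are nine root SCCs: the pair $\{1,8\}$ and the single nodes $2,3,5,6,7,11,12,13$.

The set $\{4,8\}$ is blind, with $v_4=e^{a_{44}t}$ and $a_{14}v_4+a_{18}v_8=0$. So is $\{1,10\}$, with $v_{10}=e^{a_{10,10}t}$ and $a_{81}v_1+a_{8,10}v_{10}=0$. These two disjoint sets each need a sensor in addition to the eight single nodes, so $m^*\ge10$. The reconstruction of \cite{Let18} with ten sensors has the single linear linking $4\to1$, $9\to3$, $10\to8$. Thus $m^*=10$, which accounts for the extra sensor found there. Table~\ref{tab} collects these results.

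\begin{table}[b]
\caption{Number of root SCCs of the pruned graph \cite{Let18} and exact minimum $m^*$. The last column shows how many of the sensor sets allowed by the pruned-graph rule admit a guaranteed reconstruction.}
\label{tab}
\begin{tabular}{lccc}
\hline\hline
Model & Root SCCs & $m^*$ & Guaranteed sets\\
\hline
3D R\"ossler & 1 & 1 & 1 of 2\\
5D circadian & 3 & 3 & 2 of 2\\
9D convection & 6 & 6 & 1 of 4\\
13D replication & 9 & 10 & 0 of 2\\
\hline\hline
\end{tabular}
\end{table}

\runin{A 6D system missed by symbolic coefficients.} Let
\begin{align*}
\dot x_1&=x_3+g_1(x_1), & \dot x_2&=x_4+g_2(x_2,x_3),\\
\dot x_3&=x_5+x_6+g_3(x_3), & \dot x_4&=x_5+g_4(x_4),
\end{align*}
with $\dot x_5$ and $\dot x_6$ arbitrary, and take $\nu_1=\nu_2=3$. The matrix $\cO$ is block triangular. Its last block, with rows $\ddot x_1,\ddot x_2$ and columns $x_5,x_6$, is
\[
\begin{bmatrix}1&1\\1+h&h\end{bmatrix},\qquad h=\partial g_2/\partial x_3 .
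\]
Both products in its determinant contain a nonconstant entry, so the symbolic coefficient of \cite{Bia15} is below $1$. In $\Gamma$, however, the path from $(6,0)$ must occupy $(3,1)$. This forces the path from $(5,0)$ through $(4,1)$ to $(2,2)$. The linking is unique and linear, and indeed $\Det\cO=\pm1$.

\runin{Large networks.} On the benchmarks the number of root SCCs is close to $m^*$. This is not so in general.

\begin{theorem}
(a) Computing $m^*$ is NP-hard. For each $\epsilon>0$, so is approximating $d-m^*$ within a factor $d^{1-\epsilon}$.

(b) Fix $\lambda_0>0$ and $\lambda\ge4$. Let each ordered pair of distinct nodes independently carry a linear link with probability $\lambda_0/d$, a nonlinear link with probability $\lambda/d$, or no link. The loops and the nonzero weights are arbitrary. With probability tending to one as $d\to\infty$, the pruned graph has $[e^{-\lambda_0}+o(1)]d$ root SCCs, whereas
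\begin{equation}\label{law}
(1-\epsilon_\lambda)\frac{\ln\lambda}{\lambda}\le1-\frac{m^*}{d}\le\frac{4\ln\lambda}{\lambda}+o(1).
\end{equation}
Here $\epsilon_\lambda\to0$ as $\lambda\to\infty$ at fixed $\lambda_0$. The right-hand inequality holds even if more than $d$ coordinates are allowed.
\end{theorem}

For $\lambda_0=5$ and $\lambda=100$, the rule asks for fewer than $1\%$ of the variables, while more than $81\%$ must be measured.

To prove (a), take an undirected graph with $d/2$ nodes $u$ and form
\[
\dot y_u=z_u+g_u(y_u,\ z_w:w\sim u),\qquad \dot z_u=h_u(z_u).
\]
Each $y_u$ is a root SCC. Each pair $\{z_u,z_w\}$ with $u\sim w$ is blind, with $v$ constant. So the unmeasured variables form an independent set of the graph. Conversely, the $z_u$ in an independent set are recovered from the corresponding $\dot y_u$ when all other variables are measured. Hence $d-m^*$ is the independence number. For graphs with $n$ nodes, this number is NP-hard to approximate within $n^{1-\epsilon}$ \cite{Zuc07}.

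In (b), a fraction $e^{-\lambda_0}+o(1)$ of the nodes have no linear link to another node. Every other root SCC contains a cycle. For each fixed $\ell$, the expected number of cycles of length between $2$ and $\ell$ is bounded, and at most $d/\ell$ components have more than $\ell$ nodes. This gives the count of root SCCs.

For the right-hand inequality, let $F_0$ be the set of the $r\ge1$ unmeasured variables of a guaranteed reconstruction. Let $V_n$ be the space of vectors supported in $F_0$ and annihilated by the rows ${\cal R}(F_n)$ of $A$. Let $F_{n+1}$ be the union of their supports. By induction the sets $F_n$ decrease. If $F_{n+1}=F_n\ne\emptyset$, a generic vector of $V_n$ would be a constant solution of Eq.~(\ref{blind}), and $F_n$ would be blind. So the sets decrease to $\emptyset$. Choose $n$ with $|F_n|\ge r/2>|F_{n+1}|$. Since
\[
r-|{\cal R}(F_n)|\le\dim V_n\le|F_{n+1}|,
\]
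both $F_n$ and ${\cal R}(F_n)$ have at least $r/2$ elements. No nonlinear link runs from the first to the second.

A counting argument, of the kind used for zero forcing in random graphs \cite{Kal19}, bounds the size of such a pair. With $q=\lceil2d\ln\lambda/\lambda\rceil$, the probability that a pair of sets of size $q$ has this property is at most
\[
\binom dq^2\Big(1-\frac\lambda d\Big)^{q(q-1)}\le\Big[e^{\lambda/d}\Big(\frac e{2\ln\lambda}\Big)^2\Big]^q .
\]
This tends to zero for $\lambda\ge4$. Hence $r<2q$.

For the left-hand inequality, split the nodes into two halves. Among the linear links from the first half to the second, keep those that share no end with another such link. There are $[\beta+o(1)]d$ of them, with $\beta=\lambda_0e^{-\lambda_0}/4$. Say that two kept links conflict if a nonlinear link joins the tail of one to the head of the other. Given the linear links, the conflicts form a random graph with independent edges and mean degree $2\beta\lambda+o(1)$.

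A random graph with $n$ nodes and fixed mean degree $z$ has, with high probability, an independent set of size $(2-\epsilon_z)n\ln z/z$, where $\epsilon_z\to0$ as $z\to\infty$ \cite{Fri90}. We thus obtain $(1-\epsilon_\lambda)d\ln\lambda/\lambda$ links without conflict. Leave their tails unmeasured, measure every other variable, and differentiate their heads once. Then $\Det\cO$ is, up to sign, the product of their weights. \hfill$\square$

\smallskip
In summary, pruning gives the correct value of the observability determinant whenever full observability is guaranteed, but it does not tell when this is the case. That is decided by the elimination for any couplings, and by the linkings of the unrolled graph for generic weights and arbitrary self-dynamics. Both tests run in polynomial time and require no symbolic Lie derivatives. When they succeed, the elimination also gives the explicit inverse of the reconstruction.

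These results concern all systems with a given pattern of nonlinear links, and a particular model may do better than its class. In the 9D model, measuring $x_7$ and $x_8$ and adding $\dot x_2,\dot x_7,\dot x_8$ gives $\Det\cO=\pm R(x_4^2+\sigma R/2)$, which has no zero for $\sigma,R>0$ although the reconstruction is not guaranteed. We also do not grade the severity of singularities. Whether the degree $2K-1$ in Theorem 1 can be lowered to two, for the statement on constant determinants, remains open.

\end{document}
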